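\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\gc}{\gamma_c}
\newcommand{\gs}{\gamma_*}
\newcommand{\cl}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\begin{center}\Large\bf
Critical powers for all supercritical growth dynamics\\ with cross neighborhoods
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the growth models on $\bZ^2$ given by a Young diagram $\cZ$ and a cross neighborhood, started from a small density $p$ of occupied sites. Let $T$ be the occupation time of the origin. For every finite $\cZ$ we find a computable rational number $\gc$ such that $T$ is at least of order $p^{-\gc}$ and at most of order $p^{-\gc}\log(1/p)$, and the critical length is of order $p^{-\gc}$. Neither bound on $T$ can be improved in general. For every infinite $\cZ$, the time $T$ is of order $p^{-\gc}$, with $\gc$ given by a closed formula. We also show that the $2\times2$ square is the only rectangle with a logarithmic correction, and we compute $\gc$ for all symmetric L-shaped diagrams. This settles five of the six open problems of Blanquicett, Gravner, Sivakoff and Wilson.
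\end{abstract}

\section{Introduction}

In the simplest supercritical growth models, space is taken over by a bounded nucleus, and the time this takes is read off from the size of the smallest nuclei \cite{GG}. Blanquicett, Gravner, Sivakoff and Wilson \cite{BGSW} introduced a family of rules in which the smallest nuclei emit only lines. Where lines cross near further occupied sites they create new lines, and two-dimensional growth may begin only after a long cascade of such events. For particular rules, the best cascade was found in \cite{BGSW} by separate optimization arguments. Here we treat the whole family at once.

A {\it zero-set\/} is a nonempty set $\cZ\subseteq\bZ_+^2$ that is closed under decreasing either coordinate. Let $w_0\ge w_1\ge\cdots$ be the lengths of its rows and $h_0\ge h_1\ge\cdots$ the heights of its columns. Fix a {\it range\/} $\rho\geq 1$. The horizontal and vertical neighborhoods of a site $z$ are $z+[-\rho,\rho]\times\{0\}$ and $z+\{0\}\times[-\rho,\rho]$. The occupied set $\xi_{t+1}$ consists of $\xi_t$ and all sites whose two neighborhoods contain, respectively, $u$ and $v$ sites of $\xi_t$ with $(u,v)\notin\cZ$. A set is {\it inert\/} if this rule adds nothing to it. We keep the standing convention of \cite{BGSW}:
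\begin{equation}\label{standing}
h_0\le\rho,\text{ and each $w_v$ is either infinite or at most $\rho$.}
\end{equation}

Sites belong to $\xi_0$ independently with probability $p$, and $T$ is the first time the origin is occupied. The box $B_n=[0,n-1]^2$ is {\it spanned\/} if the dynamics restricted to it fills it. The {\it critical length\/} $L_c$ is the least $n\geq1$ for which this has probability at least $1/2$. We write $X\lesssim Y$ if $\lim_{\lambda\to\infty}\limsup_{p\to0}\bP(X\ge\lambda Y)=0$, and $X\asymp Y$ if also $Y\lesssim X$. A number $\gc$ is the {\it critical power\/} if $p^{-\gc+\epsilon}\lesssim T\lesssim p^{-\gc-\epsilon}$ for all $\epsilon>0$, and it is {\it pure\/} if $T\asymp p^{-\gc}$.

By the general theory of Bollob\'as, Smith and Uzzell \cite{BSU}, $T$ lies between two powers of $1/p$. In \cite{BGSW}, the critical power is shown to exist for triangles, rectangles, some L-shapes and a few other diagrams, in each case by computing it. The first open problem of that paper asks whether it always exists. (We number statements as in the arXiv version of May 2023.) Our first two theorems show that it does.

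\begin{theorem}\label{thm-main}
Let $\cZ$ be finite. The critical power $\gc$ exists, is rational, and can be computed by an algorithm from $\cZ$ and $\rho$. Moreover,
$$
p^{-\gc}\lesssim T\lesssim p^{-\gc}\log(1/p)\qquad\text{and}\qquad L_c\asymp p^{-\gc}.
$$
The power $\gc$ equals the infimum in \eqref{variational}, and it is pure if this infimum is attained.
\end{theorem}

Both bounds on $T$ are best possible, since many powers are pure, while $T\asymp p^{-1}\log(1/p)$ for the $2\times2$ square \cite[Theorem 1.3]{BGSW}.

\begin{theorem}\label{thm-infinite}
Let $\cZ$ have exactly $s\ge1$ infinite rows. Then the critical power exists, is pure, and equals
$$
\gc=\max_{m\ge0}\frac{s+h_0+\dots+h_{m-1}}{m+1}.
$$
\end{theorem}

This contains \cite[Theorem 1.5]{BGSW}. For the union of the threshold-$r$ triangle with $s<r$ infinite rows, it gives $\gc=\max_{0\le m\le r-s}\bigl(s+mr-\binom m2\bigr)/(m+1)$, which answers Problem 5 of \cite{BGSW}.

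For {\it line growth\/}, that is, $\cZ=[0,r-1]\times[0,s-1]$, the critical power is $(r-1)s/r$ when $2\le s\le r$, and it is pure when $s=1$ \cite[Theorem 1.2 and Proposition 3.1]{BGSW}. Problem 2 asks whether the logarithm persists for $r=s\ge3$, as was suspected, and Problem 3 asks about purity for $1<s<r$. In neither case is there a correction.

\begin{theorem}\label{thm-line}
For line growth with $2\le s\le r$ and $r\ge3$, we have $T\asymp p^{-(r-1)s/r}$.
\end{theorem}

The algorithm in Theorem~\ref{thm-main} is not practical, so we add explicit information.

\begin{theorem}\label{thm-explicit}
Let $\cZ$ be finite.
\begin{enumerate}
\item We have $\gamma_0-2\le\gc\le\gamma_0$, where
$$
\gamma_0=\min\Bigl(\max_{m\ge1}\frac{w_0+\dots+w_{m-1}}{m+1},\ \max_{m\ge1}\frac{h_0+\dots+h_{m-1}}{m+1}\Bigr).
$$
\item Suppose the minimal elements of $\bZ_+^2\setminus\cZ$ are $(0,r)$, $(s_1,s_2)$ and $(r,0)$, with $1\le s_1\le s_2\le rs_1/(s_1+1)$. Then $\gc=rs_1/(s_1+1)$, and it is pure.
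\end{enumerate}
\end{theorem}

Part 2 covers every symmetric L-shape, $s_1=s_2<r$. It answers Problem 4 and gives the exact value throughout parts 1--3 of \cite[Theorem 1.4]{BGSW}.

Formula \eqref{variational} minimizes a maximal density over labeled trees. It is in the spirit of the threshold for small subgraphs \cite{Bol} and of the energy-entropy formula of Gravner, Sivakoff and Slivken \cite{GSS} for the Hamming plane, where $\rho=\infty$. On the Hamming plane finitely many configurations suffice. Here the cascades may have unbounded length, and this is the main difficulty.

Section~\ref{sec-prelim} collects deterministic tools. Section~\ref{sec-schemes} introduces the trees, and Section~\ref{sec-finite} reduces the variational problem to a finite one. Theorem~\ref{thm-main} is proved in Section~\ref{sec-bounds}. Sections~\ref{sec-line}, \ref{sec-explicit} and~\ref{sec-infinite} prove Theorems~\ref{thm-line}, \ref{thm-explicit} and~\ref{thm-infinite}, and Section~\ref{sec-open} lists what remains open.

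\section{Preliminaries}\label{sec-prelim}

Sites of $\xi_0$ are {\it black\/}. Distances are in the $\ell^\infty$ norm. A {\it line\/} is a row or a column, identified with its coordinate. Positive constants $c,C$ do not depend on $p$ and may change between occurrences. The black sites dominate a union of independent configurations whose densities add up to $p$; using this is called {\it sprinkling\/}. We often use that $1-(1-q)^N\ge\frac12\min(1,Nq)$, and that, by Chebyshev's inequality,
\begin{equation}\label{cheb}
\text{a binomial variable with mean at least $2\nu$ is below $\nu$ with probability at most $2/\nu$.}
\end{equation}

For finite sets $A\subset\bZ^2$ and $\sigma,\tau\subset\bZ$, let $\cl{A;\sigma,\tau}$ be the smallest inert set containing $A$, the rows in $\sigma$, and the columns in $\tau$. The following lemma, which also holds for columns, lets us copy the history of a line to an adjacent line.

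\begin{lemma}\label{lem-slide}
Let $U=\cl{A;\sigma,\tau}$, $y\notin\sigma$ and $y'=y\pm1$. Let $U'\supseteq U$ be an inert set that contains $(x,y')$ whenever $(x,y)\in A$. Then $U'$ contains $(x,y')$ whenever $(x,y)\in U$.
\end{lemma}

\begin{proof}
Use induction on the time at which $(x,y)$ is occupied in the dynamics that produces $U$. At time $0$, either $(x,y)\in A$ or $x\in\tau$, and the claim holds. Otherwise $(x,y)$ is occupied with some counts $(u,v)\notin\cZ$. By induction, the horizontal count of $(x,y')$ in $U'$ is at least $u$. Its vertical neighborhood misses at most one of the $v$ sites counted for $(x,y)$, and contains in addition $(x,y)$ itself. So its vertical count is at least $v$, and $(x,y')\in U'$.
\end{proof}

\begin{corollary}\label{cor-band}
Suppose an interval of rows meets neither $A$ nor $\sigma$. Then $\cl{A;\sigma,\tau}$ is the same on all these rows. If there are at least $\rho$ of them, each of its sites in these rows lies on a fully occupied column. For finite $\cZ$ the same holds with rows and columns interchanged.
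\end{corollary}

\begin{proof}
Take $U'=U$ in Lemma~\ref{lem-slide}. By \eqref{standing}, $\rho$ consecutive sites of a column fill it.
\end{proof}

The next lemma adapts the polynomial argument of \cite{BBLN} for line percolation.

\begin{lemma}\label{lem-poly}
If $\cl{A;\sigma,\tau}$ contains $j\ge1$ columns outside $\tau$, then $|A|\ge j(h_{|\tau|+j-1}-|\sigma|)$. For finite $\cZ$ the analogous statement holds for rows.
\end{lemma}

\begin{proof}
Let $b=|\tau|+j-1$ and suppose $|A|<j(h_b-|\sigma|)$. Then some nonzero polynomial of degree less than $j$ in $x$ and less than $h_b-|\sigma|$ in $y$ vanishes on $A$. Multiply it by the linear factors of the lines in $\sigma$ and $\tau$ to get $P$. If $P(z)\ne0$, the row of $z$ contains at most $b$ zeros and its column at most $h_b-1$. Since $(b,h_b-1)\in\cZ$, the zeros of $P$ in $\bZ^2$ form an inert set. So $P$ vanishes on $b+1$ columns, although $\deg_xP\le b$. This is impossible.
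\end{proof}

The last tool says that either growth stops at low density, or many nearby lines are created, each by a local event. Given a finite set $\omega$ and an integer $R$, a {\it cluster\/} is a maximal subset of $\omega$ connected by steps of length at most $R$. We mark one site in each cluster.

\begin{lemma}\label{lem-local}
For every $M\geq1$ there are $R$ and $C_0$ such that the following holds for all large $L$. If no cluster of $\omega$ has more than $2\rho$ sites, then (a) or (b) holds.
\begin{enumerate}
\item[(a)] There is an inert set $U\supseteq\omega$ such that $|U\cap B_L|\le C_0L$, unless $\omega$ has a site within distance $R$ of $B_L$. Further, if $\cZ$ has $s\ge1$ infinite rows and $z\notin U$ has $s$ sites of $U$ in its vertical neighborhood, then the column of $z$ has $s$ sites of $\omega$ within distance $R$ of $z$.
\item[(b)] The rows and the columns can be partitioned into {\em blocks} of at most $3L$ consecutive lines, and there is a sequence of distinct lines, at least $M$ of them in one block, with the following property. For each line $\ell$ of the sequence there are a row block $X$ and a column block $Y$, one of which contains $\ell$, such that $\ell\subseteq\cl{A;\sigma,\tau}$. Here $\sigma$ and $\tau$ consist of the earlier lines in $X$ and $Y$, and $A$ is empty or a cluster with its marked site in $X\cap Y$. These blocks are within distance $L$ of the smallest rectangle containing $\omega$.
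\end{enumerate}
\end{lemma}

\begin{proof}
We use a rectangle-merging process in the manner of \cite{AL}. Let $R_0=2\rho(2\rho+2M)$ and $R=3R_0$. We maintain a list of lines, initially empty, and a family of rectangles, initially the single sites of $\omega$. For a rectangle $Q$, let $U_Q$ be the smallest inert set containing $\omega\cap Q$ and the listed lines that meet $Q$. Repeat the following operations.
\begin{enumerate}
\item[(1)] Replace two rectangles at distance at most $2\rho$ by the smallest rectangle containing both.
\item[(2)] If a listed line is at distance between $1$ and $2\rho$ from a rectangle, extend the rectangle just enough to meet it.
\item[(3)] If (1) and (2) are impossible, and some $U_Q$ contains an unlisted line within distance $1$ of $Q$, list this line. Add its crossings with listed lines as one-site rectangles.
\end{enumerate}
Stop when no operation is possible, or when $2M$ among some $L$ consecutive lines are listed.

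The extreme rows of each $Q$, and one among any $2\rho$ consecutive rows of $Q$, are listed or meet $\omega\cap Q$. The same holds for columns. If the sides of $Q$ are at most $R\le L$, then $|\omega\cap Q|\le2\rho$, so the sides are in fact at most $R_0$. One operation cannot take a side from at most $R_0$ to more than $R$. Thus all sides remain at most $R_0$. The listed lines beyond any one side of the smallest rectangle containing $\omega$ are consecutive and start next to it. There are at most $2M$ of them, so the process stops.

Suppose it stops because no operation is possible. We claim that $U_Q$ lies in the union of $Q$ and the listed lines meeting $Q$. By Corollary~\ref{cor-band}, a site of $U_Q$ above or below $Q$ is on a full column. If that column missed $Q$, a column adjacent to $Q$ would be full as well, and (2) or (3) would apply. So it meets $Q$ and is listed. Sites to the left or right of $Q$ are treated in the same way if $\cZ$ is finite. If $\cZ$ is infinite there are none, because an empty column stays empty.

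Let $U=\bigcup_QU_Q$. Every listed line meets a rectangle, and so lies in $U$. Take $z\notin U$. If $z$ is within distance $\rho$ of some $Q$, all its neighbors in $U$ belong to $U_Q$. Otherwise they lie on listed lines, which are parallel because no crossing is within distance $\rho$ of $z$. These lines are within distance $2\rho$ of each other, so they meet a common $Q$, and again the neighbors belong to $U_Q$. Hence $U$ is inert. Each site of $U$ is within distance $R$ of $\omega$ or of a listed line, which gives the bound in (a). For infinite $\cZ$ no row is listed, so the vertical neighbors of $z$ in $U$ lie in a single $Q$, and in $U_Q$. A column with fewer than $s$ occupied sites never gains any. This gives the rest of (a).

Suppose the process stops for the other reason. Any $L$ consecutive lines include at most $2M$ listed ones. For large $L$ we can therefore cut each interval $[2iL,(2i+1)L)$ at a place farther than $(2\rho+1)R$ from all listed rows, and do likewise for columns. The cuts define the blocks, and one block has at least $M$ listed lines. For a line listed by means of $Q$, let $A$ be the cluster containing $\omega\cap Q$ and $z$ its marked site. If $\omega\cap Q=\emptyset$, let $A=\emptyset$ and take any $z\in Q$. The new line and all lines meeting $Q$ are within distance $(2\rho+1)R$ of $z$. So (b) holds with the two blocks through $z$.
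\end{proof}

\section{Schemes and the variational formula}\label{sec-schemes}

From now until Section~\ref{sec-infinite}, $\cZ$ is finite.

A {\it scheme\/} is a finite tree $F$ whose vertices are {\it horizontal\/} or {\it vertical\/}. Each edge $e$ joins vertices of different orientations and carries a finite, possibly empty, {\it label\/} $A_e\subset\bZ^2$. A vertex represents a narrow strip, and a label represents the black sites near the crossing of two strips.

Each vertex $X$ holds a set $\sigma_X\subset\bZ$ of lines of its own orientation, initially empty. Let $e=XY$ with $X$ horizontal. A {\it move\/} along $e$ gives to $X$ a new row, or to $Y$ a new column, contained in $\cl{A_e;\sigma_X,\sigma_Y}$. A {\it run\/} is a finite sequence of moves. The scheme {\it spans\/} if some run gives $\rho$ consecutive lines to one vertex.

For a subgraph $S$, let $v(S)$ be its number of vertices and $k(S)=\sum_{e\in S}|A_e|$. Define the {\it density\/} $d(F)$ and our candidate for the critical power by
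\begin{equation}\label{variational}
d(F)=\max_{S\text{ subtree of }F}\frac{k(S)}{v(S)},\qquad \gs=\inf\{d(F):F\text{ spans}\}.
\end{equation}

For example, take a star with horizontal center and edges numbered $a=0,\dots,\rho-1$, where edge $a$ is labeled by $w_a$ consecutive sites of row $a$. As $(w_a,a)\notin\cZ$, the center obtains the rows $0,\dots,\rho-1$ in order. This star or its vertical counterpart has density $\gamma_0$. Also, a spanning scheme has a nonempty label. Thus
\begin{equation}\label{star}
1/2\le\gs\le\gamma_0<\rho.
\end{equation}

We draw rooted schemes with the root on top. Let $F_X$ be the subtree formed by $X$ and its descendants. For an edge $e$ from $X$ to a child $Y$, let $F^e$ consist of $X$, $e$ and $F_Y$, rooted at $X$. Rooted schemes are {\it glued\/} by identifying their roots. Given $\gamma>0$, the {\it cost\/} of a rooted scheme is
$$
\kappa(F)=\max\{k(S)-\gamma(v(S)-1): S\text{ is a subtree containing the root}\}.
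$$
Costs add under gluing, and
\begin{equation}\label{cost}
\kappa(F^e)=(\kappa(F_Y)+|A_e|-\gamma)^+.
\end{equation}
We call $\kappa(F^e)$ the cost of $e$, and say that $e$ is {\it free\/} if it is zero. The next lemma is a fractional form of the orientation criterion of \cite{Hak}.

\begin{lemma}\label{lem-load}
The following are equivalent: (i) $d(F)\le\gamma$; (ii) $\kappa(F_X)\le\gamma$ for all $X$; (iii) each $|A_e|$ can be split into two nonnegative {\em loads}, one on each endpoint, so that no vertex has total load above $\gamma$. Also, (i) and (ii) are equivalent with strict inequalities.
\end{lemma}

\begin{proof}
Every subtree has a top vertex, which gives both equivalences of (i) and (ii). Clearly (iii) implies (i). Given (ii), put the load $\kappa(F^e)\le|A_e|$ on the upper endpoint of $e$. The rest, which is at most $\gamma-\kappa(F_Y)$, goes on the lower endpoint $Y$.
\end{proof}

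\section{Reduction to a finite problem}\label{sec-finite}

Fix an integer $D$ and let $I=\{0,\dots,D-1\}$. A scheme is {\it confined\/} if its labels lie in $I^2$. For confined schemes we permit only moves that add lines in $I$.

\begin{prop}\label{prop-confine}
There are $M$ and $D$, computable from $\rho$, with the following property. If a scheme of density at most $\gamma\le\rho$ has a run that gives $M$ lines to one vertex, then some confined scheme of density at most $\gamma$ spans.
\end{prop}

Since $\rho$ consecutive lines fill the plane, a spanning scheme has such a run. Thus the infimum in \eqref{variational} may be taken over confined schemes.

\subsection{Confinement}

Let $g=(2\rho+1)(\rho+2)$.

\begin{lemma}\label{lem-compress}
Consider a run of a scheme whose labels have at most $2\rho$ sites. The lines and the sites of the labels can be repositioned so that the run remains valid, adjacent lines remain adjacent, and the following holds. At each vertex $X$, the final set $\sigma_X$ and the corresponding coordinates of the incident labels lie in $[0,(|\sigma_X|+2)g)$.
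\end{lemma}

\begin{proof}
Suppose $\rho+1$ consecutive rows meet neither $A$ nor $\sigma$. Delete one of them and close the gap, obtaining $A'$ and $\sigma'$. By Corollary~\ref{cor-band}, on the remaining $\rho$ rows $U'=\cl{A';\sigma',\tau}$ consists of full columns. Duplicate one of these rows. The resulting set is inert, since no count at an unoccupied site has increased, and so it contains $\cl{A;\sigma,\tau}$. Therefore every undeleted line of $\cl{A;\sigma,\tau}$ corresponds to a line of $U'$.

Let $X$ be, say, horizontal. Any $g-1$ consecutive rows include $\rho+1$ consecutive rows that miss a given label. If two successive rows of $\sigma_X$ are at distance at least $g$, we can thus delete a row between them, separately for each edge at $X$, and keep the run valid. Repeat until no such gap remains. In the same way, bring each label within distance less than $g$ of the smallest interval containing $\sigma_X$, or of $0$ if $\sigma_X=\emptyset$. Finally, translate the coordinate of $X$.
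\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-confine}]
We choose $M$ below, and set $D=(M+\rho+2)g$. Fix loads as in Lemma~\ref{lem-load}, and note that $|A_e|\le2\rho$. Stop the run when some vertex first has $M$ lines, and apply Lemma~\ref{lem-compress}. By the same lemma, it suffices to find a scheme of density at most $\gamma$ with a spanning run in which no vertex gets more than $M+\rho$ lines. Assume there is none. All runs constructed below obey this bound on the number of lines.

A move that gives the line $y$ to $X$ is {\it pioneering\/} if, before it, $\sigma_X$ misses $[y,y+\rho-1]$ or $[y-\rho+1,y]$. In discussing such a move along $e=XY$, we assume that $X$ is horizontal and the first case holds. The {\it branch\/} of $e$ is the component of $Y$ in $F-e$.

\medskip\noindent{\it Step 1. After a pioneering move along $e$, we can span by attaching to $X$ another $\rho-1$ copies of the branch, through edges with labels of size at most $|A_e|$.}

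For $1\le i<\rho$, obtain $A^i$ from $A_e$ by moving its sites in rows $y,\dots,y+i-1$ vertically to row $y+i$. Attach the $i$th copy with label $A^i$. Once $X$ holds the rows $y,\dots,y+i-1$, these rows and $A^i$ cover $A_e$. So the copy can repeat all the moves made in the original branch. Lemma~\ref{lem-slide} and induction on $i$ show that it then gives $X$ the row $y+i$.

\medskip\noindent{\it Step 2. Among the first $m$ moves that give lines to a vertex, there are pioneering moves along at least $m/(8\rho^2)$ different edges.}

For a pioneering move, $A_e$ has a site in one of the rows $y,\dots,y+\rho-1$. Otherwise $e$ could give all these rows to $X$, by Corollary~\ref{cor-band}. By Lemma~\ref{lem-slide}, $e$ can give $X$ the lowest of these rows that meets $A_e$; we use this in Step 3.

Divide $\bZ$ into intervals of length $2\rho$. The $m$ lines meet at least $m/(2\rho)$ intervals, and the first move in each interval is pioneering. One edge makes at most $2|A_e|\le4\rho$ of these first moves, as each adds a line at distance less than $\rho$ from its label.

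\medskip\noindent{\it Step 3. If $e=XY$ makes a pioneering move for $X$ and puts load at most $1/2$ on $X$, then $Y$ gets at most $16\rho^4$ lines in the run.}

After the run, let $X$ obtain a row through a site of $A_e$, if it does not yet hold one. Attach to $X$ a copy of the branch, using the label $A_e$ with this site removed. Put the whole load of the new edge on the copy $Y'$ of $Y$. The copy can repeat all moves of the branch, and the total load of $Y'$ is at most $\gamma-1/2$.

If $Y'$ gets more than $16\rho^4$ lines, Step 2 yields more than $2\rho^2$ edges that make pioneering moves for it. One of them puts load less than $1/(2\rho)$ on $Y'$. Step 1, applied to this edge, gives a spanning scheme with all loads at most $\gamma$. This contradicts our assumption.

\medskip\noindent{\it Step 4. Conclusion.}

The {\it history\/} of an edge $e$ as in Step 3 is the ordered list of lines received by $Y$, with a record of which ones came along $e$. By Step 3 and Lemma~\ref{lem-compress}, the number of possible pairs (history, $|A_e|$) is at most a computable $J_0=J_0(\rho)$. Let $J=2\rho+\rho J_0$, $m_i=(9\rho^2)^i$ and $M=m_J$. Let $X$ be the vertex with $M$ lines.

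By Step 2, for each $1\le i\le J$ there is an edge $e_i$ that supplies none of the first $m_{i-1}$ lines of $X$, but supplies one of the first $m_i$ by a pioneering move. At most $2\rho$ of these edges put load above $1/2$ on $X$. Among the others we find $f_1,\dots,f_\rho$, listed in the same order, with equal histories and label sizes.

Remove these $\rho$ edges and their branches. Take the branch of the $f_i$ with the least load on $X$, and attach it to $X$ with label $A_{f_1}$ and the loads of $f_i$. As the histories agree, it can play the role of the branch of $f_1$. The edges $f_2,\dots,f_\rho$ gave nothing to $X$ before the pioneering move of $f_1$, so the run can be carried out up to and including that move. Now apply Step 1. The load of $X$ has not increased and the scheme spans, a contradiction.
\end{proof}

\subsection{Types and rationality}\label{sec-types}

Fix $M$ and $D$ as above. We describe confined schemes by finitely many states, as in the theory of tree automata \cite{TATA}. For later use we allow a {\it background\/} $\Theta$. This is a monotone idempotent map on subsets of $I$ with $\Theta(\tau)\supseteq\tau$, one for each orientation. In a run {\it over\/} $\Theta$, a vertex that holds $\tau$ may also take any line of $\Theta(\tau)$. Ordinary runs correspond to the identity background.

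The {\it type\/} of a confined rooted scheme $F$ consists of the orientation of its root and a map $\Phi_F$. Here $\Phi_F(\tau)$ is the set of lines that the root can come to hold if it starts with $\tau\subseteq I$. There are finitely many types. A type is {\it winning\/} if $\Phi_F(\emptyset)$ contains $\rho$ consecutive lines. Let $\bar\sigma_X$ be the set of lines that $X$ can obtain in $F$ when all vertices start empty.

A subtree interacts with the rest of a scheme only through the lines of its root. This has two consequences.
\begin{enumerate}
\item[(T1)] The type of a glued scheme depends only on the set of types being glued; we write $\Phi\vee\Psi$. The type of $F^e$ depends only on $A=A_e$ and the type $\Phi$ of $F_Y$; we write $A\Phi$.
\item[(T2)] For an edge $e$ from $X$ to a child $Y$, the set $\bar\sigma_Y$ is determined by $\bar\sigma_X$, $A_e$ and the type of $F_Y$.
\end{enumerate}
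The operations in (T1) are computable. Indeed, by Corollary~\ref{cor-band}, for confined data $\cl{A;\sigma,\tau}$ is determined by its restriction to $[-1,D]^2$. So it can be found by testing finitely many sets for inertness.

\begin{prop}\label{prop-rational}
The number $\gs$ is rational and computable.
\end{prop}

\begin{proof}
Use the identity background. A {\it certificate\/} for $\gamma$ is a function $x$ from types to $[0,\gamma]$ that vanishes on the types of single vertices, equals $\gamma$ on winning types, and satisfies, for all $\Phi$, $\Psi$ and $A$,
$$
x(\Phi\vee\Psi)\le x(\Phi)+x(\Psi),\qquad x(\Phi)=\gamma\ \text{ or }\ x(A\Phi)\le(x(\Phi)+|A|-\gamma)^+.
$$
Let $\gamma>0$. If a certificate exists, induction using \eqref{cost} gives $x(\Phi_F)\le\kappa(F)<\gamma$ whenever $d(F)<\gamma$. No such $F$ is winning, so $\gamma\le\gs$.

Conversely, let $\gamma\le\gs$. Define $x(\Phi)$ as the infimum of $\kappa(F)$ over schemes of type $\Phi$ with $d(F)<\gamma$, and as $\gamma$ if there are none. By \eqref{cost} and Lemma~\ref{lem-load}, this is a certificate.

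The pairs $(\gamma,x)$ with $x$ a certificate for $\gamma$ form a finite union of rational polyhedra. Thus $\gs$ is the largest value of finitely many rational linear programs.
\end{proof}

\section{General upper and lower bounds for finite Young diagrams}\label{sec-bounds}

\subsection{Upper bound}

All schemes in this subsection are confined. Divide $B_n$ into horizontal strips of width $D$, and also into vertical ones, and discard those within a large constant distance of a parallel side. A strip {\it holds\/} $\tau\subseteq I$ if the corresponding lines are occupied across $B_n$. A scheme is {\it realized\/} if its vertices are assigned strips of their orientation, not necessarily distinct, so that each label, translated to the crossing of its two strips, is black.

There are finitely many possible moves. Each produces $\rho$ consecutive sites of its line in bounded time, using a bounded neighborhood of the crossing. Hence the dynamics on $B_n$ imitates each move of a realized scheme within $2n$ steps. A run of $F$ has at most $Dv(F)$ moves, and $\rho$ consecutive lines fill $B_n$ in $n$ steps.

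The constants in the next lemma do not depend on $F$. Its proof uses the reindexed exploration of \cite{ST,JLTV}.

\begin{lemma}\label{lem-realize}
Fix a background. Let $F$ be a rooted scheme with $d(F)\le\gamma\le\rho$, and take $m\ge\lambda p^{-\gamma}$ strips of each orientation. With probability at least $1-C/\lambda$, at least $cmp^{\kappa(F)}$ of them are roots of schemes, realized on these strips, that have the type of $F$ and at most $v(F)$ vertices.
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is large. Let $P$ be the number of pairs $(A,\Phi)$ of a label and a type. For each pair, sprinkle an independent configuration $\omega_{A,\Phi}$ of density $q=p/P$. To a child $Y$ of $X$ associate the pair $(A_Y,\Phi_Y)$ formed by the label of $XY$ and the type of $F_Y$. By (T1), we may assume that siblings have different pairs.

We explore pairs $(W,\Phi)$ of a strip and a type, recording for each the least size of a realized scheme of type $\Phi$ rooted at $W$ found so far. At the start, the one-vertex schemes are found. Repeatedly {\it process\/} a found, unprocessed pair $(W,\Phi)$ of least size. That is, for each $A$ and each perpendicular strip $W'$, test whether the translate of $A$ to $W\cap W'$ lies in $\omega_{A,\Phi}$. A success gives a scheme rooted at $W'$, which we also glue in all ways to those already found there. Pairs are processed in nondecreasing order of size, and different tests examine independent variables. We may therefore read the outcomes from an array of independent Bernoulli$(q^{|A|})$ variables $\zeta(A,\Phi,i,W')$, where $i$ refers to the $i$th strip processed with type $\Phi$.

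Let $m_0=2^{-P-1}m$, and define recursively, with products over the children $Y$ of $X$,
$$
\nu_X=m_0\prod_Y\min(1,\nu_Yq^{|A_Y|}).
$$
Let $S_X$ be the subtree formed by joining $X$ to those $S_Y$ for which $\nu_Yq^{|A_Y|}<1$. Then
$$
\nu_X=m_0^{v(S_X)}q^{k(S_X)}\ge(c\lambda)^{v(S_X)},\qquad \nu_X\ge m_0q^{\kappa(F_X)}.
$$
Let $E_X$ be the event that at least $\nu_X$ strips $W'$ with the orientation of $X$ have the following property: for every child $Y$, we have $\zeta(A_Y,\Phi_Y,i,W')=1$ for some $i\le\lceil\min(\nu_Y,q^{-|A_Y|})\rceil$. By \eqref{cheb}, $\bP(E_X^c)\le2/\nu_X$.

The event $E_X$ is specified by the orientation of $X$, the pairs of its at most $P$ children, and the integers $v(S_Y)$ and $k(S_Y)$ for the children in $S_X$. So there are at most $(Cv)^{2P}$ different events $E_X$ with $v(S_X)=v$. All $E_X$ therefore occur, except with probability at most
$$
\sum_{v\ge1}2(Cv)^{2P}(c\lambda)^{-v}\le C/\lambda.
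$$
If they do, induction from the leaves shows that, for each $X$, at least $\nu_X$ strips are processed with the type of $F_X$ and size at most $v(F_X)$. The induction uses that the strips of least size are processed first.
\end{proof}

We will take $\gamma-\gs$ of order $1/N$ with $N\asymp\log(1/p)$, and can then afford schemes with $O(N)$ vertices. The next lemma says that such a scheme either wins, or prepares a bounded scheme of cost zero that enlarges the background.

\begin{lemma}\label{lem-shortcut}
Let $\Theta$ be a background, let $N$ be a large integer with $N\gs\in\bZ$, and let $\gamma=\gs+2/N$. Over $\Theta$, there is a rooted scheme $F$ with $d(F)\le\gamma$ and $v(F)\le CN$ such that one of the following holds.
\begin{enumerate}
\item[(a)] $F$ is winning.
\item[(b)] There is a rooted scheme $G$ with $v(G)\le C$ and a vertex $Y$ of $G$ with two properties. First, identifying the root of $F$ with $Y$ gives a scheme of density at most $\gamma$ and cost $0$ at the root of $G$. Second, if $Y$ starts with the lines $\Phi_F(\emptyset)$, then the map $\Psi$ from initial to final lines at the root of $G$ differs from $\Theta$.
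\end{enumerate}
\end{lemma}

\begin{proof}
Call an edge $e$ with upper endpoint $X$ {\it useful\/} if $\Phi_{F^e}(\tau)\ne\Theta(\tau)$ for some $\tau\subseteq\bar\sigma_X$. Deleting an edge that is not useful, with everything below it, changes neither the remaining sets $\bar\sigma$ nor the usefulness of the edges above it.

\medskip\noindent{\it Step 1. Either (a) holds, or some scheme with density at most $\gamma$ and at most $CN$ vertices has a free useful edge.}

Take a winning scheme of density at most $\gamma-1/N$. Removing its free edges splits it into {\it cores\/}. A core $S$ satisfies $\gamma(v(S)-1)\le k(S)\le(\gamma-1/N)v(S)$, so $v(S)\le\gamma N$. If $e$ and $e'$ are free, $e'$ is below $e$, and $F^e$ and $F^{e'}$ have the same type, replace $F^e$ by $F^{e'}$. This changes no remaining cost, type or core. So we may assume that each downward path has boundedly many free edges, while the density is at most $\gamma$.

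Consider a winning run. Look for the first move in which a free edge $f$ gives its upper endpoint a line that the background could not give at that moment. If there is none, the core of the root is winning. Otherwise, keep only the cores that meet the path from the root to the lower endpoint of $f$. The run up to this move can be carried out on them, with the background replacing the deleted edges. So $f$ is free and useful there.

\medskip\noindent{\it Step 2. A repeatable piece.}

Assume that (a) fails. Among schemes of density at most $\gamma$ with a free useful edge $f$, let $H$ have the fewest vertices; thus $v(H)\le CN$. By minimality, all edges below $f$ are useful, and sibling edges below $f$ have different types. In particular, degrees below $f$ are bounded. Let $N_0$ be the number of pairs of a type and a subset of $I$. If $H^f$ has height at most $N_0+1$, then (b) holds with $G=H^f$ and $F$ a single vertex.

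Otherwise, some vertex below $f$ has a subtree of height exactly $N_0$. In it we find $Y_1$ and a proper descendant $Y_2$ such that $H_{Y_1}$ and $H_{Y_2}$ have the same type and $\bar\sigma_{Y_1}=\bar\sigma_{Y_2}$. We must have
\begin{equation}\label{gain}
\kappa(H_{Y_1})<\kappa(H_{Y_2}),
\end{equation}
or else replacing $H_{Y_1}$ by $H_{Y_2}$ would contradict minimality. Let $K$ be $H_{Y_1}$ with the descendants of $Y_2$ removed. It has bounded size.

Form $H'$ by replacing $K$ with a chain of $2\gamma N+6$ copies of $K$, identifying the vertex $Y_2$ of each copy with the vertex $Y_1$ of the next. Then $v(H')\le CN$. By \eqref{gain} and the monotonicity of \eqref{cost}, no subtree $H'_X$ costs more than its counterpart in $H$, so $d(H')\le\gamma$. By (T1) and (T2), corresponding vertices have the same types and sets $\bar\sigma$. Hence all edges of the chain are useful.

\medskip\noindent{\it Step 3. Edges that are free in each direction.}

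The {\it spine\/} is the path through the chain from its first $Y_1$ to its last $Y_2$. For a spine edge $e$, let $a^\uparrow(e)$ be its cost in $H'$, and let $a^\downarrow(e)$ be its cost when $H'$ is rooted at the bottom of the spine. Both lie in $[0,\gamma]$. Read upward and downward, respectively, these two sequences evolve by
$$
a\mapsto(a+b+|A_e|-\gamma)^+,
$$
where $b$ is the total cost of the non-spine edges at the vertex just passed.

Let $\Delta$ be the sum of $b+|A_e|-\gamma$ over one period. It is the same in both directions, it is a multiple of $1/N$, and it is negative by \eqref{gain}. Over a period, each recursion acts as $a\mapsto\max(a+\Delta,a_0)$ for some $a_0\ge0$. So each sequence is periodic after $\gamma N$ periods. From then on it vanishes somewhere in every period, as otherwise it would change by $\Delta$.

In the upper of the two middle copies, choose a spine edge $f'$ with $a^\uparrow(f')=0$. In the lower one, choose a spine edge with $a^\downarrow=0$, and let $Y$ be its lower endpoint. Let $F$ be $H'$ rooted at $Y$. Then $\kappa(F)=\kappa(H'_Y)$ and $\Phi_F(\emptyset)=\bar\sigma_Y$. Let $G$ be $(H')^{f'}$ with the descendants of $Y$ removed. Attaching $F$ at $Y$ restores all costs in $G$, which gives the first property in (b).

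Finally, $f'$ is useful, and in a run that shows this, $Y$ holds only lines of $\bar\sigma_Y$. So $G$ can imitate that run when $Y$ starts with $\bar\sigma_Y$. This gives the second property.
\end{proof}

\begin{prop}\label{prop-upper}
Let $n=\lceil\lambda p^{-\gs}\rceil$, with $\lambda$ large and $p$ small. With probability at least $1-C/\lambda$, the box $B_n$ is filled by time $Cn\log(1/p)$. If the infimum in \eqref{variational} is attained, time $Cn$ suffices.
\end{prop}

\begin{proof}
The last claim follows from Proposition~\ref{prop-confine} and Lemma~\ref{lem-realize}. For the first, choose $N\asymp\log(1/p)$ with $N\gs\in\bZ$, and let $\gamma=\gs+2/N$. Then $n\ge c\lambda p^{-\gamma}$.

We proceed in stages, using fresh sprinkled configurations in each. A stage begins with a background $\Theta$ and $m\ge cn$ strips of each orientation that {\it obey\/} it. This means that from now on, whenever such a strip holds $\tau$, it holds $\Theta(\tau)$ within $Cn$ further steps. In the first stage, $\Theta$ is the identity.

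Apply Lemma~\ref{lem-shortcut}, and then Lemma~\ref{lem-realize} on these strips. Except with probability $C/\lambda$, at least $cmp^{\kappa(F)}$ of them hold $\Phi_F(\emptyset)$ after $CNn$ steps. In case (a) we are done.

In case (b) we realize $G$. These strips are the initial candidates for $Y$, and all $m$ strips of the right orientation are candidates for each other vertex. Treat the edges of $G$ from the bottom up, with a fresh configuration for each. Retain a candidate for the upper endpoint of $e$ if $A_e$ appears at its crossing with some candidate for the lower endpoint. If the latter has at least $cmp^x$ candidates, each candidate is retained independently with probability at least $cp^{(x+|A_e|-\gamma)^+}$.

Thus the exponents follow \eqref{cost}. They never exceed $\gamma$, so by \eqref{cheb} each of these boundedly many steps fails with probability at most $C/\lambda$. The exponent at the root is $0$. We obtain at least $cm$ strips that obey $\Psi$, because $G$ has bounded size and the strips for $Y$ already hold their lines. Begin the next stage with $\Psi$ as the background in this orientation.

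Each stage strictly enlarges the background, so there are at most $2D2^D+1$ stages. All constants, and the number of sprinkled configurations, therefore stay bounded.
\end{proof}

\subsection{Lower bound}

\begin{prop}\label{prop-lower}
If $1\ll n\ll p^{-\gs}$, then $\bP(T\le n/(2\rho))\to0$, and $L_c>n$ for small $p$.
\end{prop}

\begin{proof}
Let $\omega$ be the set of black sites in $[-n,n]^2$. We apply Lemma~\ref{lem-local} with $M$ from Proposition~\ref{prop-confine} and a large fixed $L$. Its hypothesis holds with high probability, as $n^2p^{2\rho}\to0$. We will show that alternative (b) has probability tending to $0$.

Suppose (b) holds. Let $G$ be the complete bipartite graph on the row blocks and column blocks contained in $[-2n,2n]$. Label the edge $XY$ by the union of the clusters with marked site in $X\cap Y$. These labels are disjoint. The sequence in (b) is a run on $G$, with moves defined as for trees, and it gives $M$ lines to one vertex.

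Lift the labels to the universal cover of $G$, which is a tree. By induction along the run, every line obtained by a vertex of $G$ can be obtained by each of its lifts in finitely many moves. So some finite subtree of the cover has a run that gives $M$ lines to a vertex. By Proposition~\ref{prop-confine}, this subtree has density at least $\gs$. We now rule this out.

Let $Q$ be the denominator of $\gs$, and put
$$
\theta=\frac1{2Q},\quad \eta=\frac1{\log(1/p)},\quad \gamma=\gs-\eta,\quad N=\lceil\eta^{-2}\rceil,\quad \delta=np^{\gs}\to0.
$$

\medskip\noindent{\it Step 1. With high probability, whatever the blocks are, every connected subgraph $\Gamma$ of $G$ with $v\le2N+1$ vertices and $E$ edges satisfies}
\begin{equation}\label{sparse}
k(\Gamma)\le\gamma v+\theta(E-v).
\end{equation}

Write $E=v-1+j$. Up to isomorphism there are at most $4^vv^{2j}$ such graphs. For each, there are at most $2(4n+1)^v$ choices of orientations and first lines of the blocks. Given these, all labels lie in a fixed set of at most $CE$ sites. So the probability that some such $\Gamma$ has $k(\Gamma)\ge k$ is at most
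$$
(Cn)^v(Cv^2)^jp^k.
$$
Let $k$ be the least integer that violates \eqref{sparse}, and note that $p^{-\eta}=e$. For $j\ge1$, the bound is at most $(C\delta)^vCv^2(CN^2p^\theta)^{j-1}$.

For $j=0$ we have $k>\gs v-\eta v-\theta$. If $\eta v\le\theta$, then $k>\gs v-1/Q$, and so $k\ge\gs v$. Otherwise $k>(\gs-2\eta)v$. In both cases the bound is at most $(C\delta)^v$. The sum over $v$ and $j$ tends to $0$.

\medskip\noindent{\it Step 2. Given \eqref{sparse}, every subtree $S$ of the cover with at most $2N$ edges has $k(S)\le\gamma v(S)$.}

Let $\Gamma_i$ consist of the vertices and edges of $G$ with at least $i$ preimages in $S$. The covering map is injective on the edges at each vertex, so an edge has no more preimages than either endpoint. Hence $\Gamma_i$ is a subgraph. Summing \eqref{sparse} over the components of all $\Gamma_i$, $i\ge1$, gives $k(S)\le\gamma v(S)-\theta$.

\medskip\noindent{\it Step 3. Given \eqref{sparse}, every finite subtree $S$ of the cover has $k(S)<\gs v(S)$.}

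The edges of $S$ can be partitioned into subtrees with at most $2N$ edges, all but one of which have at least $N$. To see this, root $S$, take a lowest vertex with at least $N$ edges below it, remove some of its branches with between $N$ and $2N$ edges in total, and repeat. The vertex counts of the pieces add up to at most $(1+1/N)v(S)$. By Step 2, $k(S)\le(\gs-\eta)(1+\eta^2)v(S)<\gs v(S)$ for small $p$.

\medskip
So alternative (a) holds with high probability, and then, also with high probability, $|U\cap B_L|\le C_0L$. For $t\le n/(2\rho)$, sites outside $[-n,n]^2$ do not affect $\xi_t\cap B_L$, which therefore lies in $U$. By translation invariance,
\begin{equation}\label{average}
\bP(T\le t)=L^{-2}\,\mathbb E|\xi_t\cap B_L|\le C_0/L+o(1).
\end{equation}
As $L$ is arbitrary, the first claim follows. For the second, take $L>C_0$. With high probability no $B_{n'}$ with $L\le n'\le n$ is spanned, and the smaller boxes have no black sites.
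\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Combine Propositions~\ref{prop-rational}, \ref{prop-upper} and~\ref{prop-lower}.
\end{proof}

\section{Line growth}\label{sec-line}

As in \cite[Section 7.1]{BGSW}, we let horizontal and vertical lines help each other in turn. The new point is that the number of helpers grows doubly exponentially. We can thus halve the box at each turn, which makes the total time summable.

\begin{proof}[Proof of Theorem~\ref{thm-line}]
The critical power is $\gamma=(r-1)s/r$ by \cite[Theorem 1.2]{BGSW}, so $T\gtrsim p^{-\gamma}$ by Theorem~\ref{thm-main}. For the upper bound, let $n=\lambda p^{-\gamma}$ with $\lambda$ large, and $n_j=\lfloor2^{-j}n\rfloor$. Sprinkle independent configurations $\omega_j$ of densities $2^{-j}p$, $j\ge1$.

A vertical {\it bundle\/} in a box consists of $r$ consecutive columns, of which the first $r-1$ are occupied across the box. A horizontal bundle consists of $s$ consecutive rows, of which the first $s-1$ are occupied across the box. A black site on the last line of a bundle makes the perpendicular line through it grow with speed at least $1$.

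A column of $B_{n_1}$ contains $s$ consecutive sites of $\omega_1$ with probability at least $cnp^s$, and $n(np^s)^{r-1}=\lambda^r$. So after $n_1$ steps there are at least $N_2=c\lambda^r$ disjoint vertical bundles in $B_{n_2}$, except with probability $2/N_2$.

Suppose there are at least $N_j$ disjoint bundles in $B_{n_j}$, vertical for even $j$ and horizontal for odd $j$. Using $\omega_j$, each perpendicular line is occupied across $B_{n_j}$ within $n_j$ steps, independently, with probability at least $\frac12\min(1,2^{-j}pN_j)$. If $2^{-j}pN_j\ge1$, stop. Otherwise, let $b_j=s-1$ for even $j$ and $b_j=r-1$ for odd $j$. By \eqref{cheb}, except with probability $2/N_{j+1}$, we get at least
$$
N_{j+1}=c\,2^{-rj}n(pN_j)^{b_j}
$$
disjoint bundles of the other orientation in $B_{n_{j+1}}$.

Put $x_j=N_j$ for even $j$ and $x_j=N_jp^{1-s/r}$ for odd $j$. Then $x_{j+1}=c\lambda2^{-rj}x_j^{b_j}$. Let $\pi_j=b_2\cdots b_{j-1}$, with $\pi_2=1$. Since $(r-1)(s-1)\ge2$, we have $\pi_j\ge2^{(j-3)/2}$. Hence, for large $\lambda$,
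$$
\frac{\log x_j}{\pi_j}\ge\log x_2-\sum_{i\ge2}\frac{ri\log2}{\pi_{i+1}}\ge\log\lambda.
$$
So $N_j\ge\lambda^{\pi_j}$. The failure probabilities add up to at most $C/\lambda$, and we stop at some $j=O(\log\log(1/p))$. In particular, $n_j\to\infty$.

At this last turn each line is occupied with probability at least $1/2$, so with high probability $r$ consecutive ones are. They fill $B_{n_j}$ in $n_j$ more steps. Thus $\bP(T>2n)\le C/\lambda+o(1)$.
\end{proof}

\section{Explicit powers and finite L-shaped Young diagrams}\label{sec-explicit}

\begin{lemma}\label{lem-price}
Let a spanning scheme have density $\gamma$, and let $1\le m,m'\le\rho$. Put $x_a=w_a-\gamma$ for $0\le a<m$ and $x'_a=h_a-\gamma$ for $0\le a<m'$. Assume either that (i) all these numbers are at least $2$, or that (ii) all are at least $1$ and each of the two sequences is constant. Then $\sum_ax_a\le\gamma$ or $\sum_ax'_a\le\gamma$.
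\end{lemma}

\begin{proof}
Fix loads as in Lemma~\ref{lem-load}. Stop a spanning run when a horizontal vertex first has $m$ lines or a vertical one has $m'$. The $(a+1)$st line of a vertex has {\it price\/} $x_a$ or $x'_a$, according to orientation. It suffices to show, by induction along the run, that the load of an edge on an endpoint is at least the total price of the lines it has given to that endpoint.

Let $t=2$ in case (i) and $t=1$ in case (ii). Suppose $e=XY$ gives $X$ a row of price $x_a$, and this is the $j$th row it gives to $X$. Let $b$ be the number of lines that $Y$ has received along other edges. These edges put load at least $tb$ on $Y$, so $tb\le\gamma$. All lines supplied by $e$ lie in the inert set generated by $A_e$ and the lines that $X$ and $Y$ received along other edges. Lemma~\ref{lem-poly} gives $|A_e|\ge j(w_a-b)$. The load of $e$ on $X$ is therefore at least
$$
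j(w_a-b)-(\gamma-tb)=jx_a+(j-1)\gamma-(j-t)b.
$$
In case (ii) this is at least $jx_a$. In case (i) it is at least $x_a$ if $j=1$, while for $j\ge2$ it exceeds $\gamma$, which is impossible. Columns are treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-explicit}]
In part 1, the upper bound is \eqref{star}. For the lower bound, take a spanning scheme of density $\gamma$. Let $m$ and $m'$ count the rows and the columns of $\cZ$ with at least $\gamma+2$ cells. Then $\sum_{a<m}(w_a-\gamma)\le\gamma$, or the same holds for columns. This is trivial if $mm'=0$, and is case (i) of Lemma~\ref{lem-price} otherwise. In the case of rows, it gives $w_0+\dots+w_{l-1}\le\gamma+l(\gamma+2)$ for all $l$. So in either case $\gamma_0\le\gamma+2$.

In part 2, the vertical star has density $rs_1/(s_1+1)$, because $s_2\le rs_1/(s_1+1)$. Suppose a spanning scheme has density $\gamma<rs_1/(s_1+1)\le r-1$. Case (ii) of Lemma~\ref{lem-price}, with $m=m'=s_1$, gives $s_1(r-\gamma)\le\gamma$, a contradiction. So the star attains the infimum, and Theorem~\ref{thm-main} applies.
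\end{proof}

Two small diagrams are singled out as unresolved in \cite[Section 3]{BGSW}. We can now treat both.

\begin{prop}
The zero-sets with row lengths $(4,2,2)$ and $(4,3,3)$ have $\gc=2$.
\end{prop}

\begin{proof}
For the smaller diagram, case (ii) of Lemma~\ref{lem-price} with $m=1$ and $m'=2$ gives $\gc\ge2$. It remains to show that $\gc\le2$ for the larger one. Let $\gamma=2+\epsilon$, with $\epsilon>0$ small.

A vertical root obtains columns $0$ and $1$ from two labels of three sites each, at cost less than $2$. Suppose it obtains them at cost $x\le2$. A new horizontal root, joined to it with label $\{(2,0),(3,1)\}$, obtains rows $0$ and $1$ at cost $(x-\epsilon)^+$. Join a new vertical root to two copies of this scheme, with labels $\{(0,2)\}$ and $\{(1,2)\}$. It obtains columns $0$ and $1$ at cost $2(x-1-2\epsilon)^+\le(x-4\epsilon)^+$. After finitely many repetitions the cost is $0$. Gluing $\rho$ translates gives a spanning scheme of density at most $\gamma$.
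\end{proof}

\section{Infinite Young diagrams}\label{sec-infinite}

Let $\cZ$ have exactly $s\ge1$ infinite rows, so that $h_u=s$ for $u\ge\rho$. Let $\gamma$ be the maximum in Theorem~\ref{thm-infinite}, and $m$ the least maximizer. Then $s\le\gamma\le\rho$ and $m\le\rho$. Also,
\begin{equation}\label{maximizer}
h_u>\gamma\text{ if and only if }u<m,\qquad \sum_{u<m}(h_u-\gamma)=\gamma-s.
\end{equation}
The shape of the boxes below, and the idea that influence travels horizontally at a speed of order $p^s$, come from \cite[Section 9]{BGSW}.

\begin{lemma}\label{lem-inf-upper}
We have $T\lesssim p^{-\gamma}$.
\end{lemma}

\begin{proof}
Say that column $x$ has {\it delay\/} $\theta$ if each site $(x,y)$ is occupied by time $\theta+|y|$. Suppose the $u\le\rho$ columns immediately to the left of $x$ have delay $\theta$, and $(x,y_0),\dots,(x,y_0+h_u-1)$ are black, with $y_0\ge0$. Since $(u,h_u)\notin\cZ$, induction on $|y-y_0|$ shows that $(x,y)$ is occupied by time $\theta+y_0+|y-y_0|+1$. So $x$ has delay $\theta+2y_0+1$.

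Let $t=\lambda p^{-\gamma}$ with $\lambda$ large, and $a=\lceil tp^s\rceil$. Divide $[-a\rho,-1]\times[0,t]$ into $a$ strips of $\rho$ columns. A strip is {\it good\/} if, for each $0\le u<\rho$, its column number $u$ contains $h_u$ consecutive black sites. By \eqref{maximizer}, this has probability at least $cp^{\gamma-s}$. So a good strip exists with probability at least $1-e^{-c\lambda}$. Its columns have delay $\rho(2t+1)$.

Let $y_x\ge0$ be the lowest height at which $s$ consecutive black sites begin in column $x$. Proceeding to the right from a good strip with $u=\rho$, we get
$$
T\le\rho(2t+1)+\sum_{x=-a\rho}^0(2y_x+1).
$$
The right side has mean at most $Ct+Cap^{-s}\le Ct$. Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem-inf-lower}
We have $T\gtrsim p^{-\gamma}$.
\end{lemma}

\begin{proof}
If $h_0=s$, then $\gamma=s$ and the columns evolve independently. In this case $\bP(T\le t)\le p+Ctp^s$, which suffices.

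Otherwise $m\ge1$ and $\gamma>s$. Take an integer $t$ with $p^{-s}\ll t\ll p^{-\gamma}$, and let $j=\lceil C_1tp^s\rceil$ for a large constant $C_1$. Let $\omega$ be the set of black sites in
$$
B=[-\rho j,L+\rho j]\times[-\rho t,L+\rho t].
$$
We apply Lemma~\ref{lem-local} with $M=m$. As $|B|p^{2\gamma}\to0$, with high probability all clusters have fewer than $2\gamma$ sites. Assume this.

Suppose alternative (b) holds. All lines of the sequence are columns, since empty columns stay empty. Let $A_0,\dots,A_{m-1}$ be the sets that produce the first $m$ columns in a block containing that many. By Lemma~\ref{lem-poly}, $|A_u|\ge h_u$. If $A_u=A_{u'}$ with $u'<u$, this cluster produces two columns with the help of $u-1$ others. The same lemma then gives $|A_u|\ge2h_u>2\gamma$, which we have excluded. So there are $m$ distinct clusters meeting one block. By \eqref{maximizer}, this has probability at most
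$$
Ctp^s\prod_{u<m}tp^{h_u}=C(tp^\gamma)^{m+1}\to0.
$$

Thus alternative (a) holds with high probability. Call a site a {\it gate\/} if its column has $s$ black sites within distance $R$ of it. Suppose $z\in\xi_t\cap B_L$ and $z\notin U$. Since $U$ is inert, every occupied non-black site outside $U$ has a neighbor outside $U$ that was occupied earlier. Step to such a neighbor, choosing a vertical one if possible. If this is not possible, the site has $s$ vertical neighbors in $U$, and so it is a gate.

Starting from $z$, in at most $t$ steps we reach a black site outside $U$, hence outside $B$. The path must leave $B$ through a vertical side, say the right one. For $1\le i\le j$, consider the first step that brings the horizontal displacement to at least $i\rho$. It starts from a gate with displacement in $[(i-1)\rho,i\rho)$.

We obtain $j$ gates in different columns. Their successive vertical distances, starting from $z$, add up to at most $\rho t$. There are at most $2L^2(2\rho)^j\binom{\rho t+j}{j}$ choices for $z$ and these sites. Each choice consists of gates with probability at most $(Cp^s)^j$. The total is at most
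$$
2L^2\Bigl(\frac{Cp^s(\rho t+j)}{j}\Bigr)^j,
$$
where $C$ does not depend on $C_1$. It tends to $0$ if $C_1$ is large. Hence $\xi_t\cap B_L\subseteq U$ with high probability, and \eqref{average} gives $\bP(T\le t)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-infinite}]
Combine Lemmas~\ref{lem-inf-upper} and~\ref{lem-inf-lower}.
\end{proof}

\section{Open Problems}\label{sec-open}

\begin{enumerate}
\item Which finite zero-sets have a pure critical power? Can $Tp^{\gc}$ be of an order strictly between $1$ and $\log(1/p)$?
\item Can $\gc$ depend on $\rho$, subject to \eqref{standing}? It does not for infinite zero-sets, and by Theorem~\ref{thm-explicit} it varies by at most $2$ for finite ones.
\item Can $\gc$ be computed in time polynomial in $|\cZ|$ and $\rho$?
\item Problem 6 of \cite{BGSW}, on the large deviation rate for spanning a rectangle, is not addressed here.
\end{enumerate}

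\end{document}
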